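# The renormalized Blaschke volume in every dimension: Gauss–Bonnet formulas and unboundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marugame showed that the logarithmic coefficient $L$ in the volume expansion of the Blaschke metric is a boundary integral when the projective structure is flat, and computed it in boundary dimensions 2 and 4. We give a closed formula for $L$ in every even dimension, without assuming flatness. It consists of an Euler characteristic term and the integral of a pointwise invariant. We also prove the corresponding formula for the renormalized volume $V$ in odd dimensions. Finally, we show that in every boundary dimension $n\ge3$ the invariant takes all real values on smooth strictly convex bodies.

## 1. Introduction

### Setting

Throughout, $n\ge2$, $k=\lceil n/2\rceil$ and $N=n+2$. Let $\Omega$ be a relatively compact domain in an oriented projective manifold of dimension $n+1$. Its boundary $M$ is smooth and strictly convex, meaning that the second fundamental form is positive definite.

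We regard projective densities as homogeneous functions on the Thomas cone. This is an $N$-manifold with an Euler field $E$, a volume form, and a torsion-free connection $D$ satisfying $DE=\mathrm{Id}$. For a domain in $\mathbb R^{n+1}$ it is the usual cone in $\mathbb R^N$. A *scale* is a positive function $\tau$ of degree one.

By [M1, §3.2], there is a defining function $\rho$ of degree two, negative in $\Omega$, with
$$\det D^2\rho=-1+O(\rho^{k+1}).$$
This *Fefferman density* is unique modulo $O(\rho^{k+2})$. Put
$$s_0=\sqrt{-2\rho},\qquad r=s_0/\tau,\qquad z=r^2,\qquad g_0=-D^2s_0/s_0 .$$
Near $M$, the tensor $g_0$ is a Riemannian metric on $\Omega$, the *Blaschke metric*. The Lorentzian metric
$$D^2\rho=-ds_0^2+s_0^2g_0$$
is smooth and nondegenerate up to $M$. The affine metric of $M$ is $h=\tau^{-2}D^2\rho|_{TM}$.

Call a metric $g$ on $\Omega$ *admissible* if $|\nabla^j(g-g_0)|_{g_0}=O(r^{n+1})$ for all $j\geq 0$. Any extension of $g_0$, as used in [M1], is admissible. So is the exact Cheng–Yau metric of a smooth strictly convex body (Lemma 3). By [M1, §3.3], and because $dv_g-dv_{g_0}$ is integrable near $M$,
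$$\operatorname{Vol}_g\{r>\varepsilon\}=\sum_{j=0}^{k-1}c_{2j-n}\,\varepsilon^{2j-n}+\begin{cases}L\log(1/\varepsilon)+O(1),&n\text{ even},\\ V+o(1),&n\text{ odd},\end{cases}$$
where $L$ and $V$ do not depend on $\tau$.

### Previous results

For locally flat projective structures, Marugame [M1] proved that $L$ is the integral of some polynomial in the curvature of $h$, the Fubini–Pick form $A$, and their covariant derivatives. The integrand is obtained by a recursion, and only its integral is shown to be conformally invariant. He computed it for $n=2,4$. For $n=2$ his formula shows that ellipsoids are the global extremizers of $L$ among convex bodies.

In [M2] he identified $L$ with a total $Q$-curvature and computed its first two variations. At an ellipsoid, the second variation is a multiple of the quadratic form of the GJMS operator of order $n+4$ on the sphere. It is therefore definite modulo projective motions, for every even $n$.

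Case, Khaitan, Lin, Tyrrell and Yuan found explicit Gauss–Bonnet formulas for even-dimensional Poincaré–Einstein and compact Einstein manifolds [C1], and for minimal submanifolds of such spaces [C2]. Alexakis [A] proved an abstract decomposition of conformally invariant Riemannian integrals. His theorem does not apply to $L$, whose integrand also involves $A$.

### New results

Let $\delta^{i_1\dots i_p}_{j_1\dots j_p}=\det(\delta^{i_a}_{j_b})$. Our sign convention is that the unit sphere has curvature $R^{ij}_{pq}=\delta^{ij}_{pq}$. Set $\mathrm{Pf}_0=1$ and
$$\mathrm{Pf}_l(R)=\frac1{4^l\,l!}\,\delta^{i_1\dots i_{2l}}_{j_1\dots j_{2l}}R^{j_1j_2}_{i_1i_2}\cdots R^{j_{2l-1}j_{2l}}_{i_{2l-1}i_{2l}} .$$
For a metric $\tilde g$ with curvature $\tilde R$ and Laplacian $\tilde\Delta=\tilde\nabla^I\tilde\nabla_I$, define
$$\mathcal I_k(\tilde g)=\sum_{l=1}^k(-2)^{l-k}\frac{(l-1)!}{(k-1)!}\,\tilde\Delta^{k-l}\,\mathrm{Pf}_l(\tilde R).$$

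**Theorem A.** *Let the projective structure be arbitrary.*

(i) *If $n=2k$, then*
$$(-1)^k\,n!!\;L=(2\pi)^k\chi(M)-\int_M\tau^n\,\mathcal I_k(D^2\rho)\,dv_h .$$
*Each of the $k$ summands of the $n$-form being integrated is pointwise independent of $\tau$ and $\rho$. In the locally flat case, each is given by a universal linear combination of complete contractions of $R^h$, $A$ and their covariant derivatives, and is pointwise conformally invariant.*

(ii) *If $n=2k-1$ and $g$ is admissible, then*
$$(-1)^k\,n!!\;V=(2\pi)^k\chi(\overline\Omega)-\int_\Omega\mathcal I_k(-ds^2+s^2g)\big|_{s=1}\,dv_g ,$$
*and the integral converges absolutely.*

For example, when $n=6$,
$$48L=-8\pi^3\chi(M)+\int_M\tau^6\Big(\mathrm{Pf}_3(\tilde R)-\tfrac14\tilde\Delta\,\mathrm{Pf}_2(\tilde R)+\tfrac18\tilde\Delta^2\,\mathrm{Pf}_1(\tilde R)\Big)dv_h .$$

For a bounded smooth strictly convex domain $\Omega\subset\mathbb R^{n+1}$, let $\mathcal V(\Omega)$ denote $L$ if $n$ is even, and the renormalized volume $V$ of the Cheng–Yau metric if $n$ is odd. The case $n=2$ and the second variation suggest that ellipsoids might be global extremizers. They are not.

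**Theorem B.** *For every $n\ge3$, the invariant $\mathcal V$ takes every real value.*

*More precisely, let $a_1\ge\dots\ge a_4>0$ with $\sum a_i=1$, and put $b_i=1/a_i$ and $q=n-2$. For $T\ge1$ the domain*
$$\Omega_{a,T}=\Big\{(x,y)\in\mathbb R_+^4\times\mathbb R^{q}:\ \sum x_i=4,\quad |y|^2+e^{-2T}|x|^2<\prod x_i^{2a_i}\Big\}$$
*is bounded, smooth and strictly convex. With $\Pi(\zeta)=(\zeta-q)^q\prod_i(1+a_i\zeta)$ and*
$$P_1=\int_{b_1}^{b_2}\frac{|\Pi(-u)|^{1/2}}{u^2}\,du,\qquad P_2=\int_{b_3}^{b_4}\frac{|\Pi(-u)|^{1/2}}{u^2}\,du,$$
*we have*
$$\lim_{T\to\infty}\frac{\mathcal V(\Omega_{a,T})}{T^3}=\frac{\nu(a)}{6a_1a_2a_3a_4},\qquad \nu(a):=(-1)^k\,d_n\frac{|S^{q-1}|}{N^{N/2}}\,(P_1-P_2).\tag{1}$$
*Here $d_n=2/\pi$ for even $n$, $d_n=1$ for odd $n$, and $|S^0|=2$.*

The restriction $n\ge3$ is sharp, since $L\ge-2\pi$ for convex bodies when $n=2$.

The proof of Theorem A also gives a formula in ordinary conformal geometry.

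**Corollary C.** *Let $(M,h)$ be any closed Riemannian manifold of dimension $n=2k\ge4$, with Fefferman–Graham ambient metric $\tilde g$. Let $Q$ be Branson's $Q$-curvature, normalized to equal $(n-1)!$ on the unit sphere. Then*
$$\frac1{(n-2)!!}\int_MQ\,dv_h=(2\pi)^k\chi(M)-\int_M\mathcal I_k(\tilde g)\big|_M\,dv_h .$$

In general dimension this identity was proved for Einstein metrics in [C1]. For arbitrary metrics, [A] gives such a formula with an unspecified invariant.

**Sources of ideas.** The expression $\mathcal I_k$ and the iteration of $\tilde\Delta$ come from [C1]. Part (ii) of Theorem A adapts the argument there, together with Albin's parity argument [Al]. In part (i) the domain has odd dimension, so its Pfaffian is not available. We instead deform the metric and use the Lovelock–Chern–Simons Lagrangian, whose holographic anomaly is known in physics to be the Euler density [BST, BOT]. The model in §4 extends symmetry reductions carried out for cones of dimension three [H] and four [VOCH].

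## 2. Gauss–Bonnet formulas

An *even metric* on a collar of $M$ is one of the form
$$g=z^{-1}(dr^2+h_z),\qquad z=r^2,$$
where $h_z$ is a family of metrics on $M$, smooth up to $z=0$. Write $h=h_0$. After the substitution $s=\tau r$, the cone metric becomes
$$\tilde g=-ds^2+s^2g=-z\,d\tau^2-\tau\,d\tau\,dz+\tau^2h_z .\tag{2}$$
This is smooth and nondegenerate up to $z=0$.

**Lemma 1.** *For a suitable scale $\tau$ with prescribed boundary values, and a suitable smooth collar, $g_0$ is an even metric.*

*Proof.* With respect to $D^2\rho$, the gradient of $\rho$ is $E$. Given a scale $\tau_0$, we solve
$$|d\log\tau_0+d\Upsilon|^2=0,\qquad \Upsilon|_M=0,$$
for a function $\Upsilon$ of degree zero. Along $M$ we have $d\Upsilon=p\,d\rho$ and $|d\rho|^2=0$, so the equation reads $|d\log\tau_0|^2+2p=0$. The problem is thus noncharacteristic and has a smooth solution near $M$.

Put $\tau=e^\Upsilon\tau_0$. Since $\tau=s_0/r$, the equation $|d\tau|^2=0$ says that $|dr/r|_{g_0}=1$. The field $-\frac12\tau\operatorname{grad}\tau$ descends to a vector field that is smooth up to $M$. It sends $z$ to $1$, and in the interior it is proportional to $\operatorname{grad}_{g_0}r$. Its flow gives the collar. ∎

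Let $g$ be an even metric and put $W^{ij}_{pq}=R^{ij}_{pq}+\delta^{ij}_{pq}$. The curvature of the cone, as a $(2,2)$-tensor, is $s^{-2}W$. For a function $f$ on the base,
$$\tilde\Delta(s^{-2j}f)=s^{-2j-2}\big(\Delta_g+2j(n-2j)\big)f .$$
Hence the functions $f_{l,j}=\tilde\Delta^{j-l}\mathrm{Pf}_l(\tilde R)|_{s=1}$, for $1\le l\le j$, satisfy
$$f_{l,l}=\mathrm{Pf}_l(W),\qquad f_{l,j+1}=\big(\Delta_g+2j(n-2j)\big)f_{l,j}.\tag{3}$$
By homogeneity and the smoothness of (2), we have $|W|_g=O(z)$ and
$$f_{l,j}=z^j\,\big(\tilde\Delta^{j-l}\mathrm{Pf}_l(\tilde R)\big)\big|_{\tau=1},\tag{4}$$
where the last factor is smooth in $z$.

Let $\operatorname{reg}\int$ denote the coefficient of $\log(1/\varepsilon)$ in $\int_{r>\varepsilon}$ if $n$ is even, and the constant term if $n$ is odd. For odd $n$ the metric is understood to be defined on all of $\Omega$. In either parity, an expression of the form
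$$\varepsilon^{-n}\times(\text{smooth function of }\varepsilon^2)\tag{5}$$
does not contribute.

If $f$ is smooth in $z$, the boundary term in Green's formula has the form (5), so $\operatorname{reg}\int\Delta_gf\,dv_g=0$. With $0!!=(-1)!!=1$, the recursion (3) gives
$$\operatorname{reg}\int f_{l,k}\,dv_g=2^{k-l}\frac{(k-1)!}{(l-1)!}\,(n-2l)!!\ \operatorname{reg}\int\mathrm{Pf}_l(W)\,dv_g.\tag{6}$$

**Proposition 2.** *For every even metric,*
$$\sum_{l=0}^k(-1)^{k-l}(n-2l)!!\ \operatorname{reg}\int\mathrm{Pf}_l(W)\,dv_g=\begin{cases}(2\pi)^k\chi(M),&n=2k,\\ (2\pi)^k\chi(\overline\Omega),&n=2k-1.\end{cases}\tag{7}$$

*Proof.* Let $e^a$ be an oriented orthonormal coframe with connection forms $\omega^{ab}$. Let $F^{ab}$ be the curvature form plus $e^a\wedge e^b$; it is the two-form corresponding to $W$. The structure equation and the Bianchi identity give $d_\omega e=0$ and $d_\omega F=0$.

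Let brackets denote the wedge product contracted with the alternating symbol in $n+1$ indices. Then
$$\Phi_l:=[F^le^{n+1-2l}]=2^l\,l!\,(n+1-2l)!\ \mathrm{Pf}_l(W)\,dv_g .$$
The left side of (7) is therefore $\operatorname{reg}\int\Phi$, where
$$\Phi=\sum_{l=0}^k\alpha_l\Phi_l,\qquad \alpha_l=\frac{(-1)^{k-l}(n-2l)!!}{2^l\,l!\,(n+1-2l)!}.$$

*Odd $n$.* Expanding $[(F-e\wedge e)^k]$ shows that $\Phi=\mathrm{Pf}_k(R)\,dv_g$. Apply the Chern–Gauss–Bonnet theorem to $\{r\ge\varepsilon\}$. The boundary integrand is a polynomial in the intrinsic curvature $zR^{h_z}$ and the shape operator $\mathrm{Id}-zh_z^{-1}\partial_zh_z$. The area element is $\varepsilon^{-n}dv_{h_z}$. So the boundary term has the form (5), and (7) follows.

*Even $n$.* On a fixed collar, consider the even metrics
$$g^{(t)}=z^{-1}(dr^2+h_{tz}),\qquad0\le t\le1 .$$
Evolve the coframes by $\dot e^a=\frac12\dot g^a{}_be^b$. Then $|\dot e|=O(z)$. Moreover, $\dot\omega$ is a tensor linear in $\nabla\dot g$, so its components in the frame $r\partial_r,r\partial_\alpha$ are smooth in $r$. Here $\partial_\alpha$ are coordinate fields on $M$.

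Put $\Psi_l=[F^l\,\dot e\,e^{n-2l}]$. From $\dot F^{ab}=d_\omega\dot\omega^{ab}+\dot e^a\wedge e^b+e^a\wedge\dot e^b$ we get
$$\dot\Phi_l=l\,d[\dot\omega F^{l-1}e^{n+1-2l}]+2l\,\Psi_{l-1}+(n+1-2l)\Psi_l .$$
Since $(n+1-2l)\alpha_l+2(l+1)\alpha_{l+1}=0$ for $l<k$, the sum telescopes:
$$\dot\Phi=d\Theta+\alpha_k[F^k\dot e],\qquad \Theta=\sum_{l\ge1}l\alpha_l[\dot\omega F^{l-1}e^{n+1-2l}].$$

The form $\Theta$ is globally defined. Its integral over $\{r=\varepsilon\}$ is $\varepsilon^{-n}$ times a smooth function of $\varepsilon$, so it has no logarithmic term. The form $[F^k\dot e]$ is $O(r^{n+2})\,dv_g$ and hence integrable.

The logarithmic coefficient is the integral over $M$ of one Taylor coefficient, so it commutes with $d/dt$. It follows that $\operatorname{reg}\int\Phi$ is independent of $t$.

At $t=0$ the metric is the warped product $r^{-2}(dr^2+h)$, for which $W=r^2R^h$. Thus
$$\mathrm{Pf}_l(W)\,dv_g=r^{2l-n-1}\,\mathrm{Pf}_l(R^h)\,dr\,dv_h .$$
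Only $l=k$ gives a logarithm. Its coefficient is $\int_M\mathrm{Pf}_k(R^h)\,dv_h=(2\pi)^k\chi(M)$. ∎

**Proof of Theorem A.** Substituting (6) into (7) gives, for every even metric,
$$(-1)^k\,n!!\ \operatorname{reg}\int dv_g+\operatorname{reg}\int\mathcal I_k(\tilde g)|_{s=1}\,dv_g=(2\pi)^k\chi ,\tag{8}$$
with $\chi$ as in (7). If $n=2k$, then by (4) the second term equals $\int_M\mathcal I_k(\tilde g)|_{\tau=1}\,dv_h$. If $n=2k-1$, its integrand is $O(r^{n+1})$, so it is an absolutely convergent integral. By Lemma 1, both formulas follow when $g=g_0$ near $M$.

For a general admissible $g$, the recursion (3) still holds. The functions $f_{l,j}$ and their gradients change by $O(r^{n+1})$, which is integrable. All boundary terms in Green's formula and in the Chern–Gauss–Bonnet formula change by $O(\varepsilon)$. This proves (ii).

It remains to prove the pointwise assertions in (i). The form $\tau^ndv_h$ does not depend on $\tau$. Changing $\rho$ replaces $s_0$ by $s_0e^w$, where $w$ is $z^{k+1}$ times a smooth function. The metric then changes by
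$$-D^2w-dw^2-2\,dw\,ds_0/s_0 .$$
In the frame $r\partial_r,r\partial_\alpha$, the components of this tensor are $r^{n+2}$ times smooth functions of $r$. So $f_{l,k}$ changes by $O(r^{n+2})$, and the boundary value of $z^{-k}f_{l,k}$ is unchanged.

Now suppose the projective structure is flat. With $\tilde A=\frac12D^3\rho$, the curvature of the Hessian metric $D^2\rho$ is
$$\tilde R_{IJKL}=\tilde A_{ILP}\tilde A_{JK}{}^P-\tilde A_{IKP}\tilde A_{JL}{}^P .$$
Along $M$, the tensor $\tilde A$ is trace-free, annihilates $E$, and restricts to $A$ [M1, §5.2]. For $n=2$ this gives $\mathcal I_1=\frac12|A|^2$, and we recover Marugame's formula in the form $L=-\pi\chi(M)+\frac14\int_M|A|^2\,dv_h$.

For $n\ge4$, we use [M1, §§5.1–5.2], which identifies $D$ along $M$ with a connection on the conformal tractor bundle. In a given scale, the coefficients of this connection are universal polynomials in $R^h$, $A$ and their covariant derivatives. The local embedding $M\to\mathbb R^N$ is the canonical tractor written in a parallel frame. Its Taylor coefficients at a point, in $h$-normal coordinates and the tractor frame at that point, are therefore such polynomials.

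In this frame $M$ is a graph $2v=|\xi|^2+O(|\xi|^3)$, whose Taylor coefficients are again such polynomials. Fefferman's recursion, recalled in (12) below, and the formulas for $\tilde R$ and $\tilde\Delta$ are polynomial in those coefficients. The result is $O(n)$-invariant, so by Weyl's theorem it is a linear combination of complete contractions. ∎

**Proof of Corollary C.** After passing to a double cover, we may assume that $M$ is oriented. The ambient metric in normal form is (2), with $g$ the formal Poincaré–Einstein metric [FG]. By [GZ], the logarithmic volume coefficient of this metric is
$$\frac{(-1)^k}{2^{n-1}k!\,(k-1)!}\int_MQ\,dv_h .$$
Substitute this into (8). ∎

## 3. The exact solution near the boundary

For a positive function $u$ of degree one on a cone in $\mathbb R^N$, put $J[u]=-\det D^2(-u^2/2)$. In a unimodular affine chart,
$$J[u]=u^{n+3}\det(-\partial^2u).$$
By Cheng and Yau [CY], a bounded convex domain carries a unique positive concave function $s\in C^\infty(\Omega)\cap C(\overline\Omega)$ with $J[s]=1$ and $s|_{\partial\Omega}=0$. The *Cheng–Yau metric* is $g=-\partial^2s/s$. Its volume density is $s^{-N}$.

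We use the following comparison principle. Let $u_1,u_2$ be positive and $C^2$ on a bounded open set, and continuous on its closure. If $\partial^2u_2<0$, $J[u_1]\le J[u_2]$, and $u_1\le u_2$ on the boundary, then $u_1\le u_2$. Indeed, at a positive interior maximum of $u_1-u_2$ we would have $J[u_1]>J[u_2]$.

The next lemma is a standard barrier argument. We give the proof because we need to know what the constants depend on.

**Lemma 3.** *If $\Omega$ is smooth and strictly convex, then $s=s_0(1+O(r^{n+1}))$, and the Cheng–Yau metric is admissible.*

*Proof. Step 1: $s/s_0\to1$ at the boundary.* At a boundary point, choose unimodular affine coordinates $(\xi,v)$ in which the $v$-axis is the inner normal and $M$ is given by $2v=|\xi|^2+O(|\xi|^3)$. Given $0<\theta<1$, for large $B$ we have
$$\{2v-Bv^2>(1+\theta)|\xi|^2\}\subset\Omega\subset\{v>0,\ 2v+Bv^2>(1-\theta)|\xi|^2\}.$$
Near the origin, both inclusions follow from the Taylor expansion. Away from it, convexity gives $v\ge c|\xi|$ on $\Omega$, which yields the second inclusion.

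For $m>0$, the functions $m^{-n/(2N)}(2v\pm Bv^2-m|\xi|^2)^{1/2}$ solve $J=1$ and have negative definite Hessian. Comparing with them for $m=1\mp\theta$, and letting $\theta\to0$, gives $s(0,v)^2/2v\to1$ as $v\to0$. The same limit holds for $s_0$, because $J[s_0]=1$ on $M$.

*Step 2: barriers.* On a collar $\{r<\delta_0\}$ we have $g_0>0$ and
$$J[s_0]=1+O(r^{n+2}),\qquad|dr/r|^2_{g_0}=1+O(r^2),\qquad|\tau^{-1}D^2\tau|_{g_0}=O(r^2).\tag{9}$$
The last two estimates express the boundedness of $|d\tau|^2$ and $\tau^2|D^2\tau|^2$, computed with the smooth metric $D^2\rho$.

Let $u=s_0(1+w)$, where $w$ is a constant multiple of $r^{n+1}$. Direct differentiation gives
$$-\frac{D^2u}{s_0}=\big(1+(n+2)w\big)g_0-(n+1)(n+2)\,w\,\frac{dr^2}{r^2}+(n+1)\,w\,\frac{D^2\tau}\tau .$$
So, for small $|w|$, the function $u$ has negative definite Hessian in the chart, and
$$J[u]=1+(n+3)w+O\big(w^2+r^2|w|+r^{n+2}\big).$$

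Take $w=\pm\theta(r/\delta)^{n+1}$ and call the resulting functions $u_\pm$. Choose first $\theta$ and then $\delta$ small. Then $J[u_-]\le1\le J[u_+]$ on $\{r<\delta\}$, and by Step 1, $u_-\le s\le u_+$ on $\{r=\delta\}$. Comparison gives
$$|s/s_0-1|\le\theta(r/\delta)^{n+1}\qquad\text{for }r\le\delta.\tag{10}$$

*Step 3: derivatives.* In the coordinates of Step 1, the rescaling $u\mapsto\varepsilon^{-1}u(\varepsilon\xi,\varepsilon^2v)$ preserves $J$. On a fixed small ball about $(0,1)$, the rescaled $s_0$ converges smoothly to $(2v-|\xi|^2)^{1/2}$. The rescaled $s$ differs from the rescaled $s_0$ by $O(\varepsilon^{n+1})$.

The limit is uniformly concave, so sections of the rescaled $s$ of a fixed small height lie compactly in the ball. The interior estimates for Monge–Ampère equations [GT, Ch. 17] then bound all its derivatives on a smaller ball.

The difference of the two rescaled functions solves a uniformly elliptic linear equation. Its coefficients are bounded in every $C^j$, and its right side is $O(\varepsilon^{n+2})$ in every $C^j$. By the Schauder estimates, the difference is $O(\varepsilon^{n+1})$ in every $C^j$. This is admissibility. ∎

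**Uniformity.** The constants $\theta,\delta$ in (10) depend only on $\delta_0$, the constants in (9), and the rate of convergence in Step 1. That rate depends only on the size of the boundary charts, local smooth bounds for $M$ and $\rho$, and a lower bound for the curvature of $M$.

## 4. An explicit model

Let $n\ge3$ and keep the notation of Theorem B. On $\mathbb R_+^4\times\mathbb R^q$ put
$$G(x)=\prod x_i^{a_i},\qquad\tau=\Big(G^q\prod x_i\Big)^{1/N},\qquad\eta=y/G .$$
Let $C_0$ be the convex cone $\{|y|<G(x)\}$.

**Lemma 4.** *The Cheng–Yau solution on $C_0$ is $s=\tau\,\sigma_0(\eta)$, where*
$$|\eta|^2=\frac{\zeta-q}{\prod(\zeta+b_i)^{a_i}},\qquad\sigma_0^{-2N}=N^{-N}|\eta|^{-2q}\,\Pi(\zeta),\qquad q\le\zeta<\infty .$$

*Proof.* Let $\vartheta=\log|\eta|$. Since $\sum a_i=1$,
$$2\frac{d\vartheta}{d\zeta}=\frac1{\zeta-q}-\sum_i\frac{a_i^2}{1+a_i\zeta}=\frac{\Pi'(\zeta)}{\zeta\,\Pi(\zeta)}>0\qquad(\zeta>q).\tag{11}$$
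Thus $\zeta\mapsto|\eta|^2$ is a diffeomorphism $[q,\infty)\to[0,1)$. The function $\sigma_0$ is smooth and positive for $|\eta|<1$, and tends to $0$ as $|\eta|\to1$. Since $\tau$ vanishes wherever some $x_i$ does, $s$ vanishes continuously on all of $\partial C_0$.

Put $\Lambda=-N\log s$. From $D^2\Lambda=N(ds^2/s^2-D^2s/s)$ we obtain
$$\det D^2\Lambda=N^Ns^{-2N}J[s],$$
and $s$ is concave if $D^2\Lambda>0$. We have $\Lambda=-\sum(1+qa_i)\log x_i+\varphi(\vartheta)$, where $\varphi'=\zeta-q$ by (11).

For $y\ne0$, use the frame consisting of the fields $x_i\partial_{x_i}$, the radial field $|y|\partial_{|y|}$, and $q-1$ orthogonal angular vectors of length $|y|$. This frame has volume $|\eta|^q\tau^N$. In it, $D^2\Lambda$ is the direct sum of $(\zeta-q)I_{q-1}$ and
$$\operatorname{diag}(1+a_1\zeta,\dots,1+a_4\zeta,\ q-\zeta)+\frac{d\zeta}{d\vartheta}\,pp^{\mathsf T},\qquad p=(-a_1,\dots,-a_4,1)^{\mathsf T}.$$

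By (11), this $5\times5$ block has determinant $(\zeta-q)\prod(1+a_i\zeta)>0$. Its upper $4\times4$ corner is positive definite, so the whole block is. Hence $D^2\Lambda>0$ and
$$\det D^2\Lambda=\Pi\,|\eta|^{-2q}\tau^{-2N}=N^Ns^{-2N}.$$
So $J[s]=1$, and by continuity this holds also at $y=0$. ∎

**Lemma 5.** *In the expansion of $\int_{\sigma_0>\varepsilon}\sigma_0^{-N}d\eta$, the coefficient of $\log(1/\varepsilon)$ for even $n$, and the constant term for odd $n$, equals $\nu(a)$.*

*Proof.* Put $Y(\zeta)=\int_q^\zeta\sqrt{\Pi(u)}\,u^{-2}du$. By (11), the integral in the lemma equals $|S^{q-1}|N^{-N/2}$ times
$$\int_q^{\zeta_\varepsilon}\frac{d\sqrt\Pi}{\zeta}=\frac{\sqrt{\Pi(\zeta_\varepsilon)}}{\zeta_\varepsilon}+Y(\zeta_\varepsilon),$$
where $\zeta_\varepsilon$ is the parameter at which $\sigma_0=\varepsilon$. By Lemma 4, $\varepsilon^2\zeta_\varepsilon$ is a positive analytic function of $\varepsilon^2$ near $0$. So the first term has the form (5).

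Near infinity,
$$Y(\zeta)=c+\lambda\log\zeta+\zeta^{n/2}Y_1(1/\zeta).$$
Here $c$ and $\lambda$ are real, $Y_1$ is a convergent real power series, and $\lambda=0$ for odd $n$. The last term again contributes an expression of the form (5). The required coefficient is therefore $|S^{q-1}|N^{-N/2}$ times $2\lambda$ for even $n$, and times $c$ for odd $n$.

Continue $Y$ through the upper half-plane. We have $\Pi'(0)/\Pi(0)=-1+\sum a_i=0$, so the integrand has no residue at $0$. Hence $i^{-q}Y$, which is real on $(0,q)$, is also real on $(-b_1,0)$.

Moving left past each $-b_j$ multiplies the phase of $\sqrt\Pi$ by $i$. Consequently
$$\operatorname{Im}\big(i^{-q}Y(\zeta)\big)=P_2-P_1\qquad\text{for }\zeta<-b_4 .$$
On the other hand, $i^{-q}\zeta^{n/2}$ is real for $\zeta<0$. By the expansion at infinity, the same imaginary part equals $(-1)^{k-1}\pi\lambda$ for even $n$, and $(-1)^{k-1}c$ for odd $n$. Comparing the two expressions proves the lemma. ∎

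## 5. Proof of Theorem B

We show that the boundaries of the domains $\Omega_{a,T}$ are uniformly smooth after projective normalization, and that most of each domain is close to the model. Products and exponentials of vectors in $\mathbb R^4$ are taken componentwise, and $\mathbf 1=(1,1,1,1)$.

**Step 1: normalization.** For $\beta\in[0,\infty)^4$ put
$$C_\beta=\{(x,y)\in\mathbb R^4_+\times\mathbb R^q:|y|^2+|\beta x|^2<G(x)^2\},\qquad\kappa_\beta(x,y)=\Big(\frac y{G(x)},\frac{\beta x}{G(x)}\Big).$$
The cone $C_\beta$ is convex, because $\phi=(|y|^2+|\beta x|^2)^{1/2}-G$ is a convex function.

The domain $\Omega_{a,T}$ is a bounded section of $C_{e^{-T}\mathbf 1}$, and its closure lies in $\{x_i>0\text{ for all }i\}$. It is nonempty, since $|\sqrt a|=1$ and $G(\sqrt a)\ge\frac12>e^{-1}$.

If $c\in\mathbb R_+^4$ and $\tau(c)=1$, the map $(x,y)\mapsto(x/c,\,y/G(c))$ is unimodular. It preserves $\tau$ and maps $C_\beta$ to $C_{\beta c/G(c)}$. Taking $c=x/\tau(x)$ moves any given ray of $C_\beta$ to the ray through $(\mathbf 1,\eta)$ in $C_{\beta'}$, where $(\eta,\beta')=\kappa_\beta(x,y)$.

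For all $T\ge1$ and all points of $\overline\Omega_{a,T}$, these normalized data lie in the compact set
$$K=\{(\eta,\beta):\ \beta_i\ge0,\ \ |\eta|^2+|\beta|^2\le1,\ \ G(\beta)\le e^{-1}\}.$$
Boundary points correspond to $K_0=K\cap\{|\eta|^2+|\beta|^2=1\}$.

Let $(\eta,\beta)\in K_0$. At $(\mathbf 1,\eta)$ we have $d\phi=(\beta^2-a,\eta)$, which is nonzero because $G(\sqrt a)>e^{-1}$.

Suppose that a tangent vector $(\dot x,\dot y)$ is null for $D^2\phi$. It is then null for the Hessian of each of the two convex summands of $\phi$. The summand $-G$ forces $\dot x\parallel\mathbf 1$, so after subtracting a radial vector we may assume $\dot x=0$. The other summand forces $(\dot y,0)\parallel(\eta,\beta)$. Tangency gives $\eta\cdot\dot y=0$, so $\dot y=0$.

Thus the projectivized boundary germs indexed by $K_0$ form a compact family of smooth strictly convex germs. In particular, $\Omega_{a,T}$ is smooth and strictly convex.

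**Step 2: a uniform Fefferman density.** The frame $x_i\partial_{x_i},\,G\partial_{y_\alpha}$ has volume $\tau^N$. In this frame, both $D$ and $d\log\tau$ have constant coefficients. The frame fields are $\kappa_\beta$-related to affine vector fields on $\mathbb R^N$ that do not depend on $\beta$. Hence
$$J\big[\tau\sqrt{f\circ\kappa_\beta}\,\big]=\mathcal J(f)\circ\kappa_\beta$$
for a polynomial differential operator $\mathcal J$ that does not depend on $\beta$.

Start with $Z_0=1-|\eta|^2-|\beta|^2$. By Step 1, $\mathcal J(Z_0)>0$ on $K_0$. Near $K_0$, run Fefferman's recursion [M1, §3.2]:
$$Z_1=\mathcal J(Z_0)^{-1/N}Z_0,\qquad Z_j=Z_{j-1}\Big(1+\frac{1-\mathcal J(Z_{j-1})}{j(n+4-2j)}\Big),\quad2\le j\le k+1.\tag{12}$$
Let $Z$ be a positive smooth multiple of $Z_0$ on $\mathbb R^N$ that equals $Z_{k+1}$ near $K_0$. With $z=Z\circ\kappa_{e^{-T}\mathbf 1}$, the function $\rho=-\frac12\tau^2z$ is a Fefferman density of $\Omega_{a,T}$.

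**Step 3: a uniform estimate.** Let $\sigma(\eta,\beta)$ be the value at $(\mathbf 1,\eta)$ of the Cheng–Yau solution of $C_\beta$. By Step 1 and uniqueness, that solution equals $\tau\,\sigma\circ\kappa_\beta$.

The ratio $s/s_0$ and the quantities in (9) are invariant under the normalizing maps. By compactness of $K_0$, the constants in (9) and the rate in Step 1 of Lemma 3 are therefore independent of $T$. So (10) holds uniformly in $T$.

Where $Z\ge\delta$, the cone $C_\beta$ contains a ball of fixed radius about $(\mathbf 1,\eta)$. There $\sigma$ is bounded below, by comparison. Together these estimates give
$$\big|\sigma^{-N}-Z^{-N/2}\big|\le C\,Z^{-1/2}\tag{13}$$
at all points of $K\setminus K_0$ with every $\beta_i>0$.

The section of $C_\beta$ is contained in that of $C_0$. As $\beta\to0$, it eventually contains any homothetic shrinking of the latter about an interior point. Comparison gives
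$$\sigma(\eta,\beta)\to\sigma_0(\eta)\qquad\text{as }\beta\to0,\text{ for }|\eta|<1.\tag{14}$$
In particular, (13) also holds at $\beta=0$.

**Step 4: summation.** Use $\eta$ and $t=\log(x/G)\in H:=\{t\in\mathbb R^4:a\cdot t=0\}$ as coordinates on the space of rays. Then
$$\tau^{-N}dx\,dy=d\log G\;d\mu(t)\,d\eta$$
for a Lebesgue measure $\mu$ on $H$. On $\Omega_{a,T}$ this gives
$$dv_g=\sigma(\eta,e^{-T}e^{t})^{-N}\,d\eta\,d\mu(t).$$

Choose a lattice $\Gamma\subset H$ of covolume one. Choose $\psi\in C_c^\infty(H)$ whose $\Gamma$-translates sum to $1$, so that $\int\psi\,d\mu=1$. Then
$$\mathcal V(\Omega_{a,T})=\sum_{\gamma\in\Gamma}U(e^{-T}e^{\gamma}),\qquad U(\beta)=\operatorname{reg}\iint\psi(t)\,\sigma(\eta,\beta e^t)^{-N}\,d\eta\,d\mu(t),\tag{15}$$
where the cutoff is $Z(\eta,\beta e^t)>\varepsilon^2$. The function $U$ vanishes outside a bounded set.

We claim that $U$ is bounded on $\{\beta\in\mathbb R^4_+:G(\beta)\le e^{-1}\}$, and that $U(\beta)\to\nu(a)$ as $\beta\to0$.

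For bounded $\beta\geq0$ with $G(\beta)\le e^{-1}$, the functions $(t,\eta)\mapsto Z(\eta,\beta e^t)$ form a compact smooth family over $\operatorname{supp}\psi$. By Step 1, zero is a regular value of each. If $\sigma^{-N}$ is replaced by $Z^{-N/2}$, the regularized integral is therefore continuous in $\beta$. To see this, use $Z$ as a local coordinate near its zero set and apply Taylor's formula.

By (13), the differences $\sigma^{-N}-Z^{-N/2}$ are uniformly integrable. For even $n$ they contribute nothing to $U$. For odd $n$ they contribute a bounded ordinary integral, which by (14) converges to its value at $\beta=0$. Hence $U$ is bounded and $U(\beta)\to U(0)$.

At $\beta=0$, estimate (13) gives $\sigma_0=\sqrt Z\,\big(1+O(Z^{(n+1)/2})\big)$. The cutoffs $\sqrt Z>\varepsilon$ and $\sigma_0>\varepsilon$ thus give integrals that differ by $O(\varepsilon)$. Lemma 5 now yields $U(0)=\nu(a)$, which proves the claim.

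Let $\Sigma=\{t\in H:t_i\le1\text{ for all }i\}$. This is a three-dimensional simplex. Slicing $\{\xi\in\mathbb R^4:\xi_i\le0,\ a\cdot\xi\ge-1\}$ by the level sets of $a\cdot\xi$ shows that
$$\mu(\Sigma)=\frac1{6a_1a_2a_3a_4}.$$
The nonzero terms in (15) have $\gamma\in(T+B_0)\Sigma$ for a fixed $B_0$. This simplex contains $\mu(\Sigma)T^3+O(T^2)$ lattice points. For each fixed $B$, all but $O(T^2)$ of them lie in $(T-B)\Sigma$, where every component of $e^{-T}e^\gamma$ is at most $e^{-B}$. Divide (15) by $T^3$, let $T\to\infty$, and then let $B\to\infty$. This proves (1).

**Step 5: all values occur.** For $a=(\frac12,\frac14,\frac18,\frac18)$ we have $P_1>0=P_2$. For $a'=(\frac13,\frac13,\frac14,\frac1{12})$ we have $P_1=0<P_2$. By (1), one of $\mathcal V(\Omega_{a,T})$ and $\mathcal V(\Omega_{a',T})$ tends to $+\infty$, and the other tends to $-\infty$.

For fixed $T$, the segment from $a$ to $a'$ gives a compact smooth family of strictly convex domains. Along it, (10) holds uniformly, and the Cheng–Yau solutions vary continuously at each point by comparison with homothetic copies. Splitting $s^{-N}=s_0^{-N}+(s^{-N}-s_0^{-N})$ as in Step 4 shows that $\mathcal V$ is continuous along the segment. Given any real number, take $T$ large and apply the intermediate value theorem. ∎
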